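\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ccc}{\textsc{Constrained CC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Pivot}{\textsf{Pivot}}

\title{A Short Proof of the Fast $(3+\varepsilon)$-approximation for\\
Constrained Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Constrained Correlation Clustering} asks for a partition of a complete
signed graph that disagrees with as few edge signs as possible, while keeping
every \emph{friendly} pair together and every \emph{hostile} pair apart.
Veldt~\cite{Vel25} proved that it has a deterministic combinatorial
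$(3+\varepsilon)$-approximation running in $\tilde O(\varepsilon^{-3}n^3)$ time.
We give a short, self-contained proof of this theorem, with runtime
$O(\varepsilon^{-2}n^3\log n)$. It rests on one rounding rule: read the solution
of a covering linear program as edge lengths, and join two nodes if they lie on
a triangle of perimeter less than~$1$. The properties needed to run \Pivot{} on
the resulting graph then take a few lines each to check. Separately, we give a
randomized $3$-approximation that takes $O(n^3)$ time and solves no linear
program, which answers a question of Veldt.
\end{abstract}

\section{Introduction}

A clustering of a complete signed graph $G=(V,E^+,E^-)$ makes a \emph{mistake}
at each positive edge that it cuts and at each negative edge that it places
inside a cluster. \textsc{Correlation Clustering} is the problem of minimizing
the number of mistakes~\cite{BBC04}. In \textsc{Constrained Correlation
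Clustering} (\ccc{}), the input also lists friendly pairs $F$, which must share
a cluster, and hostile pairs $H$, which must not~\cite{vZW09}.

This paper concerns the main theorem of Veldt~\cite{Vel25}: for every constant
$\varepsilon>0$, \ccc{} on $n$ nodes has a deterministic combinatorial
$(3+\varepsilon)$-approximation that runs in $\tilde O(n^3)$ time. We prove it
with a different algorithm whose analysis is much shorter.

\subsection{Prior work}

\textbf{Algorithms based on metric relaxations.}
Ailon et al.~\cite{ACN08} introduced \Pivot{}, which repeatedly clusters a
random node with its positive neighbors. It is a $3$-approximation when there
are no constraints. Van Zuylen and Williamson~\cite{vZW09} obtained a
deterministic $3$-approximation for \ccc{} by solving the canonical metric linear
program (LP), rounding its distances at $1/2$, and pivoting in the rounded graph.
Azizeddin et al.~\cite{AKV26} recently brought the factor below $16/7$ using the
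Sherali--Adams hierarchy, and Cao and Xu~\cite{CX26} reached $2+\varepsilon$ in
time $(n/\varepsilon)^{O(\varepsilon^{-2})}$. Under the Unique Games Conjecture,
no constant below $2$ is possible~\cite{Adr26,AKV26,CX26}. Cao and Xu also give
a short factor-$3$ rounding of the metric LP. All of these algorithms start from
the metric LP or a larger relaxation, and their aim is the approximation factor
rather than a near-cubic runtime.

\textbf{Fast algorithms based on covering LPs.}
Covering LPs can be approximated quickly by multiplicative
weights~\cite{GK98,Fle00}, but their solutions need not obey the triangle
inequality and so are harder to round. Fischer et al.~\cite{FKKT25} used one in
a $\tilde O(n^3)$-time $16$-approximation for \ccc{}, and asked for factor $3$ in
the same time.

Veldt's answer~\cite{Vel25} is the only proof of the theorem that we know of. It
first computes a maximal edge-disjoint set of \emph{dangerous pairs}, which are
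pairs of positive edges that together would link two hostile nodes. It builds a
covering LP with additional ``HEAP'' constraints that depend on this set, and it
rounds using both the set and a threshold of $2/3$. The analysis distinguishes
five classes of edges and nine types of bad triangles. One class of edges
receives its own budget and is paid for by a separate global count.

\subsection{Our approach and contributions}

We keep Veldt's LP variables and triangle constraints, and we use the pivoting
lemma of van Zuylen and Williamson. The new ingredient is the rounding rule.

To motivate it, regard the LP values of positive edges as lengths. A covering LP
may give a triangle of positive edges the lengths $0,0,\frac12$. If we keep only
the edges shorter than $\frac12$, this becomes a bad triangle of total LP value
$\frac12$, which is too little to pay for the mistakes of \Pivot{}. We instead
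\emph{keep every edge that lies on a triangle of perimeter less than~$1$}, so
such cheap bad triangles cannot arise. For a metric this is just rounding at
$\frac12$. For general lengths, it respects hostile pairs as long as every
three-step walk between hostile nodes has length at least~$1$, and that is a
covering constraint.

The resulting proof needs no dangerous pairs, no preprocessing of edge signs, no
classification of bad triangles, and no special budgets. Our LP has $O(n^4)$
constraints instead of $O(n^3)$, but they never have to be listed: the usual
multiplicative weights method handles them in $O(\varepsilon^{-2}n^3\log n)$
time. We include the proofs for this solver and for the pivoting lemma, so
Sections~\ref{sec:prelim} and~\ref{sec:main} establish the theorem
(Theorem~\ref{thm:main}) without relying on any outside result.

Veldt notes that non-combinatorial LP solvers~\cite{AZO19,WRM16}, which are
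randomized, lower the runtime to $\tilde O(\varepsilon^{-1}n^3)$.
Section~\ref{sec:random}, which is independent of the main proof, shows that
randomization allows both $\varepsilon$ and the LP to be removed.

\section{Technical Preliminaries}
\label{sec:prelim}

\subsection{Concepts and terminology}

Fix an instance $G=(V,E^+,E^-,F,H)$ with $n=|V|\ge2$. A clustering $\mathcal C$
is \emph{feasible} if it obeys $F$ and $H$, and $\cost(\mathcal C)$ is its number
of mistakes in $G$. We assume that a feasible clustering exists and write $\OPT$
for the least cost of one. The connected components of $(V,F)$ are called
\emph{supernodes}, and $S(u)$ is the supernode containing $u$. A clustering
obeys $F$ exactly when it splits no supernode. Runtimes count arithmetic
operations.

\subsection{Pivoting in an auxiliary graph}

Let $\hat G=(V,\hat E^+,\hat E^-)$ be a second complete signed graph on $V$. An
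edge is \emph{flipped} if it has different signs in $G$ and $\hat G$. A
\emph{bad triangle} has two positive edges and one negative edge. The algorithm
$\Pivot(\hat G)$ maintains the set $U$ of unclustered nodes. In each round it
picks a pivot $p\in U$ and removes the cluster
$\{p\}\cup\{v\in U: pv\in\hat E^+\}$ from $U$.

\begin{lemma}[van Zuylen and Williamson~\cite{vZW09}]
\label{lem:pivot}
Suppose the edges have budgets $x_{uv}\ge0$ such that
\begin{enumerate}
\item[(a)] $x_{uv}\ge\frac13$ for every flipped edge $uv$, and
\item[(b)] $x_{ab}+x_{bc}+x_{ac}\ge1$ for every bad triangle $abc$ of $\hat G$.
\end{enumerate}
Then $\Pivot(\hat G)$ can be run deterministically in $O(n^3)$ time so that its
output satisfies $\cost(\mathcal C)\le3\sum_{uv}x_{uv}$. Uniform random pivots
give the same bound in expectation.
\end{lemma}

\begin{proof}
For $p\in U$, let $T_p$ be the set of edges $uv$ for which $puv$ is a bad
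triangle of $\hat G$ inside $U$. These are exactly the edges that pivoting on $p$
would cluster against their sign in $\hat G$. Put
$\phi(p)=\sum_{uv\in T_p}(1-3x_{uv})$. Each bad triangle $abc$ inside $U$
contributes $3-3(x_{ab}+x_{bc}+x_{ac})\le0$ to $\sum_{p\in U}\phi(p)$. So we can
always pick a pivot with $\phi(p)\le0$, and a uniform pivot has
$\mathbb E[\phi(p)]\le0$.

Let $W$ be the disjoint union of the sets $T_p$ of the chosen pivots. Summing
over rounds gives $|W|\le3\sum_{uv\in W}x_{uv}$, in expectation if the pivots
are random. A mistake outside $W$ agrees with $\hat G$ but not with $G$, so it
is a flipped edge and has $1\le3x_{uv}$. This proves the cost bound.

The initial values of $\phi$ take $O(n^3)$ time to compute. When a node leaves
$U$, we update them by scanning the $O(n^2)$ triangles that contain it.
\end{proof}

\section{The $(3+\varepsilon)$-approximation for \ccc{}}
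\label{sec:main}

We define a covering LP and round it to a graph $\hat G$ on which \Pivot{} is
always feasible. We then check the hypotheses of Lemma~\ref{lem:pivot} and show
how to solve the LP.

\subsection{The covering LP and the perimeter rule}

\textbf{The relaxation.}
As in~\cite{Vel25}, each unordered pair of supernodes $A,B$, possibly equal, has
values $X^+_{AB},X^-_{AB}\ge0$, standing for ``apart'' and ``together''. Each
$X^+_{AA}$ is the constant $0$, and the other values are variables. For any
$u,v\in V$ write $X^\pm_{uv}=X^\pm_{S(u)S(v)}$. Let $x_{uv}=X^+_{uv}$ if
$uv\in E^+$, and $x_{uv}=X^-_{uv}$ if $uv\in E^-$. Our LP minimizes
$\sum_{uv}x_{uv}$ subject to
\begin{align}
X^+_{ab}+X^+_{bc}+X^-_{ac}&\ge1
  &&\text{for all }a,b,c\in V,\label{eq:tri}\\
X^+_{ab}+X^+_{bc}+X^+_{cd}&\ge1
  &&\text{for all }a,b,c,d\in V\text{ with }ad\in H.\label{eq:walk}
\end{align}
The nodes in a constraint need not be distinct. The constraints~\eqref{eq:walk}
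are the three-step cases of the usual path constraints for
multicut~\cite{GVY96}, and they include Veldt's HEAP constraints.

A feasible clustering gives a $0/1$ solution whose objective value is its cost.
Indeed, if it separates neither $a$ from $b$ nor $b$ from $c$, then $c$ is
together with $a$, and so $c$ is apart from every $d$ with $ad\in H$.

\textbf{The auxiliary graph.}
Let $X$ be any feasible solution. Call nodes $u$ and $v$ \emph{close} if
\begin{equation}
\label{eq:close}
X^+_{uv}+X^+_{uw}+X^+_{wv}<1\qquad\text{for some }w\in V,
\end{equation}
and call such a $w$ a \emph{witness}. Again the nodes may coincide, so every
node is close to itself. An edge is positive in $\hat G$ if its endpoints are
close, and negative otherwise. Algorithm~\ref{alg:main} pivots in this graph.

\begin{algorithm}[ht]
\caption{\textsf{PerimeterRound}$(G,\varepsilon)$}
\label{alg:main}
\begin{algorithmic}[1]
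\State $X\gets$ a solution of \eqref{eq:tri}--\eqref{eq:walk} with objective
value at most $(1+\varepsilon/3)\OPT$ \Comment{Lemma~\ref{lem:solve}}
\State $\hat E^+\gets\{uv\in\binom V2: u\text{ and }v\text{ are close}\}$;\quad
$\hat E^-\gets\binom V2\setminus\hat E^+$
\State \Return $\Pivot(\hat G=(V,\hat E^+,\hat E^-))$
\Comment{Lemma~\ref{lem:pivot}}
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:safe}
For every choice of pivots, $\Pivot(\hat G)$ returns a feasible clustering.
\end{lemma}

\begin{proof}
Each cluster consists of the unclustered nodes close to a pivot $p$. Whether $u$
is close to $p$ depends on $u$ only through $S(u)$, so no supernode is split.
Now suppose that $ad\in H$ and that $a$ and $d$ are both close to $p$, with
witnesses $v$ and $w$. The triangles $apv$ and $dpw$ have total perimeter less
than $2$. But their six sides form two three-step walks from $a$ to $d$, and
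\eqref{eq:walk} gives
\[
(X^+_{av}+X^+_{vp}+X^+_{pd})+(X^+_{ap}+X^+_{pw}+X^+_{wd})\ge2,
\]
a contradiction.
\end{proof}

\subsection{Flipped edges and bad triangles}

\begin{lemma}
\label{lem:budget}
Every flipped edge has $x_{uv}\ge\frac12$, and every bad triangle $abc$ of
$\hat G$ has $x_{ab}+x_{bc}+x_{ac}\ge1$.
\end{lemma}

\begin{proof}
We claim that
\begin{align}
x_{uv}+X^+_{uw}+X^+_{wv}&\ge1\ \text{ for all }w
  &&\text{if $uv$ is negative in $G$ or in $\hat G$},\label{eq:neg}\\
x_{uv}&\ge X^+_{uv}
  &&\text{if $uv$ is positive in $G$ or in $\hat G$}.\label{eq:pos}
\end{align}
For $uv\in E^+$ we have $x_{uv}=X^+_{uv}$, so \eqref{eq:pos} is trivial and
\eqref{eq:neg} just says that $u$ and $v$ are not close. For $uv\in E^-$,
inequality \eqref{eq:neg} is constraint~\eqref{eq:tri}, and comparing it with
\eqref{eq:close} at a witness $w$ gives \eqref{eq:pos}.

A flipped edge satisfies both inequalities. Taking $w=u$ gives
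$2x_{uv}\ge x_{uv}+X^+_{uv}\ge1$. If $ab,bc\in\hat E^+$ and $ac\in\hat E^-$,
then \eqref{eq:pos} and \eqref{eq:neg} give
$x_{ab}+x_{bc}+x_{ac}\ge X^+_{ab}+X^+_{bc}+x_{ac}\ge1$.
\end{proof}

\subsection{Runtime and approximation guarantee}

It remains to solve the LP. We use the method of Garg and
K\"onemann~\cite{GK98} with the phases of Fleischer~\cite{Fle00}. The only step
specific to our LP is the search in~\eqref{eq:search}.

\begin{lemma}
\label{lem:solve}
For $\varepsilon\in(0,1)$, a solution of \eqref{eq:tri}--\eqref{eq:walk} with
objective value at most $(1+\varepsilon/3)\OPT$ can be found deterministically
in $O(\varepsilon^{-2}n^3\log n)$ time.
\end{lemma}

\begin{proof}
Group the constraints by the ordered pair $(a,c)$. For any values of the
variables, the smallest left side in a group is
\begin{equation}
\label{eq:search}
\min_b\big(X^+_{ab}+X^+_{bc}\big)
+\min\Big\{X^-_{ac},\ \min_{d:\,ad\in H}X^+_{cd}\Big\},
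\end{equation}
so a constraint attaining it can be found in $O(n)$ time.

Set each variable that is absent from the objective to $1$, and discard the
constraints containing it (in the search, read it as $+\infty$). If no constraint
remains, set the other variables to $0$ and stop. Otherwise call those variables
$y_j$, and write the objective as $D(y)=\sum_jm_jy_j$. The $m_j$ are positive
integers with sum at most $n^2$. Let $J$ index the variables $y_j$ that an
optimal clustering sets to $1$. Every remaining constraint contains one of them,
and $\sum_{j\in J}m_j=\OPT\ge1$.

\textbf{The procedure.}
Let $\delta=\varepsilon/12$ and $N=\lceil4\delta^{-2}\ln n\rceil$. Start from
the feasible vector $y=y^{(0)}=\mathbf 1$. In phase $t=1,\dots,N$, visit each
group once. While the group has a constraint with left side below
$(1+\delta)^t$, let the \emph{step size} $\gamma$ be the least $m_j$ among the
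variables of that constraint, and multiply each distinct variable $y_j$ in it by
$1+\delta\gamma/m_j$. Variables only grow, so at the end of the phase
$y^{(t)}=y/(1+\delta)^t$ is feasible. Return the best of
$y^{(0)},\dots,y^{(N)}$, and let $\beta$ be its objective value.\footnote{Each
increment is at least $\delta/n^2$, so rounding it up to a multiple of
$\delta^2/n^2$ inflates it by a factor of at most $1+\delta$. This affects only
the constant in the choice of $\delta$, and for fixed rational $\varepsilon$ it
keeps all numbers to $O(\log n)$ bits.}

\textbf{Runtime.}
A variable is updated only while it is below $(1+\delta)^N$, so it never exceeds
$(1+\delta)^{N+1}$. Since $\gamma\le m_j$, we have
$1+\delta\gamma/m_j\ge(1+\delta)^{\gamma/m_j}$. Therefore
\begin{equation}
\label{eq:steps}
\text{the updates that involve $y_j$ have total step size at most }(N+1)m_j.
\end{equation}
In particular, each variable determines the step size at most $N+1$ times. There
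are thus $O(n^2N)$ updates, plus one unsuccessful search per group and phase, for
a total time of $O(n^3N)$.

\textbf{Objective value.}
Every update involves a variable indexed by $J$, so by \eqref{eq:steps} all step
sizes sum to at most $(N+1)\OPT$. Throughout phase $t$ we have
$D(y)\ge(1+\delta)^{t-1}\beta$, and an update adds at most
$\delta\gamma(1+\delta)^t$ to $D(y)$. Hence it multiplies $D(y)$ by at most
$\exp(\delta(1+\delta)\gamma/\beta)$. At the end,
\[
(1+\delta)^N\beta\ \le\ D(y)\ \le\
n^2\exp\big(\delta(1+\delta)(N+1)\OPT/\beta\big).
\]
We may assume $\beta\ge1$, as otherwise $\beta<\OPT$. Take logarithms and use
$\ln(1+\delta)\ge\delta-\delta^2/2$, $\ 2\ln n\le N\delta^2/2$, and
$N+1\le(1+\delta)N$. This yields $1-\delta\le(1+\delta)^2\OPT/\beta$. Since
$\delta\le\frac15$, we get $\beta\le(1+4\delta)\OPT=(1+\varepsilon/3)\OPT$.
\end{proof}

\begin{theorem}
\label{thm:main}
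For every $\varepsilon\in(0,1)$, Algorithm~\ref{alg:main} is a deterministic
combinatorial $(3+\varepsilon)$-approximation for \ccc{} that runs in
$O(\varepsilon^{-2}n^3\log n)$ time. With uniform random pivots, its output is
still feasible and the same factor holds in expectation.
\end{theorem}

\begin{proof}
The output $\mathcal C$ is feasible by Lemma~\ref{lem:safe}.
Lemma~\ref{lem:budget} supplies the hypotheses of Lemma~\ref{lem:pivot}, so
$\cost(\mathcal C)\le3\sum_{uv}x_{uv}\le(3+\varepsilon)\OPT$, in expectation if
the pivots are random. Lemma~\ref{lem:solve} bounds the time to compute $X$.
Building $\hat G$ and pivoting take $O(n^3)$ time.
\end{proof}

\section{A Randomized $3$-approximation without an LP}
\label{sec:random}

For instances with only hostile constraints, Veldt~\cite{Vel25} gave a
randomized $O(n^3)$-time $3$-approximation that solves no LP, and asked whether
this is possible in general. We show that it is by combining three known ideas.
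We discard dangerous pairs as in~\cite{FKKT25}. We account for them as in
Veldt's hostile-only analysis, which extends~\cite{BXCV24}. Finally, we let a
supernode join the pivot with probability equal to an edge density, as Ostovari
and Zarei~\cite{OZ25} do with edge weights in unconstrained instances.

\textbf{The algorithm.}
Call two supernodes hostile if an edge of $H$ joins them. Make all edges inside
supernodes positive, and all edges between hostile supernodes negative. This
lowers the cost of every feasible clustering by the same amount, so it suffices
to approximate the new instance.

For each hostile pair of supernodes $A,C$ and each third supernode $B$, do the
following. While there is an unmarked positive edge between $A$ and $B$ and
another between $B$ and $C$, mark these two edges and call them \emph{partners}.
The positive edges that stay unmarked are \emph{live}.

Now proceed in rounds. Choose a uniform node from the set $U$ of unclustered
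nodes, and start a cluster with its supernode $P$. For each other supernode
$B\subseteq U$, independently sample a uniform edge between $P$ and $B$, and add
$B$ to the cluster if that edge is live.

\begin{theorem}
\label{thm:random}
This algorithm runs in $O(n^3)$ time and returns a feasible clustering of
expected cost at most $3\,\OPT$.
\end{theorem}

\begin{proof}
With a list of unmarked positive edges for each pair of supernodes, marking takes
$O(n^3)$ time. The rounds take $O(n^2)$ time. No live edge joins hostile
supernodes, and no third supernode has live edges to both members of a hostile
pair. So the output $\mathcal C$ is feasible.

Let $x^*_e$ indicate whether a fixed optimal clustering makes a mistake at $e$.
Define the \emph{excess} of $e$ by
\[
g_e=\begin{cases}
\mathbf 1(\mathcal C\text{ makes a mistake at }e)-3x^*_e
  &\text{if $e$ is unmarked},\\
-2\cdot\mathbf 1(e\text{ is inside a cluster of }\mathcal C)
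  &\text{if $e$ is marked}.
\end{cases}
\]
Every feasible clustering cuts at least one of two partners $e,f$. Thus
$x^*_e+x^*_f\ge1$, and the number $k$ of these two edges that lie inside clusters
of $\mathcal C$ is at most $1$. It follows that
$(2-k)-3(x^*_e+x^*_f)\le-2k=g_e+g_f$, and so
$\cost(\mathcal C)-3\,\OPT\le\sum_eg_e$. Edges inside supernodes have excess $0$.
Any other edge is \emph{settled} in the first round that clusters one of its
endpoints. It suffices to show that, given $U$, the edges settled in the next
round have expected total excess at most $0$.

Consider an edge $e$ between supernodes $A,B\subseteq U$. If $P\in\{A,B\}$, its
fate is decided by the sampled edge $f$ between $A$ and $B$. If $P$ is a third
supernode $C$, its fate is decided by the sampled edges $f,f'$ from $C$ to $A$
and $B$. For a given $f$, or given $f,f'$, these events have probabilities
\[
\frac{|A|+|B|}{|U|}\cdot\frac1{|A||B|}
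\qquad\text{and}\qquad
\frac{|C|}{|U|}\cdot\frac1{|A||C|}\cdot\frac1{|B||C|}=\frac1{|U||A||B||C|}.
\]
Call $(e,f)$ or $(e,f,f')$ a \emph{cycle}, allowing $e=f$ in the first case.
Neither probability changes when the edges of the cycle exchange roles. The
expected excess is therefore a nonnegative combination of cycle totals. Here the
\emph{total} of a cycle adds up the excess that each of its edges receives when
the others are the samples, counting $0$ for an edge left unsettled.

If no unmarked edge becomes a mistake in this way, every term of the total is at
most $0$. Otherwise a live edge is cut or a negative edge is placed inside the
cluster. In both cases exactly one edge $h$ of the cycle is not live. Then $h$ is
placed inside, and the one or two live edges are cut. If $h$ is marked, the total
is at most $2-2=0$. If $h$ is negative, the optimal clustering makes a mistake on
the cycle because it splits no supernode, so the total is at most $3-3=0$.
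\end{proof}

The marking needs to be done only once. By Markov's inequality, the best of
$O(\varepsilon^{-1}\log n)$ runs is a $(3+\varepsilon)$-approximation with high
probability, in total time $O(n^3+\varepsilon^{-1}n^2\log n)$.

\section{Conclusion and Discussion}

Rounding by perimeter lets the standard pivoting lemma apply directly to a
covering LP for \ccc{}, even though its solutions need not be metrics. The whole
rounding analysis is Lemmas~\ref{lem:safe} and~\ref{lem:budget}. Our
deterministic algorithm still loses an $\varepsilon$ in solving the LP, while the
randomized one does not. We leave open whether factor exactly $3$ can be reached
deterministically in $O(n^3)$ time, and how close a near-cubic algorithm can come
to factor $2$.

\end{document}
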